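\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{A short proof of long time existence for a class of Boussinesq-type systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Burtea's theorem that the $abcd$
Boussinesq systems have solutions on times of order $1/\ep$, in Besov spaces
down to the critical index and with no condition on the depth. We build no
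symmetrizer and no modified energy. We show instead that the constant
coefficient energy grows by a factor $1+O(\ep)$ over a time step independent of
$\ep$, and we iterate. One lemma on the linearized system gives the bounds,
existence and uniqueness, for all the admissible parameters at once.

\begin{description}
\item[Keywords] Boussinesq systems; long time existence; almost conserved energy.
\end{description}
\end{abstract}

\section{Introduction}

\subsection{The $abcd$ systems}

Bona, Chen and Saut \cite{BCS} derived the family
\begin{equation}\label{abcd}
\left\{
\begin{array}{l}
(I-\ep b\Delta)\partial_t\eta+\dv(I+\ep a\Delta)u+\ep\dv(\eta u)=0,\\[2pt]
(I-\ep d\Delta)\partial_t u+\nabla(I+\ep c\Delta)\eta+\frac{\ep}{2}\nabla|u|^2=0
\end{array}
\right.
\end{equation}
to describe long surface waves of small amplitude. Here $x\in\R^n$ and
$0<\ep\le1$, the scalar $\eta$ is the elevation of the surface, and the vector
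$u$ is a horizontal velocity. The model approximates the water waves equations
with an error $O(\ep^2t)$, see \cite{BCL}. Its justification calls for solutions
that exist, with uniform bounds, on times of order $1/\ep$.

The obstacle is the term $\ep\eta\dv u$, which has no symmetric partner in the
second equation. Because of it, the direct energy method stops at times of order
$\ep^{-1/2}$. The scale $1/\ep$ was reached by Ming, Saut and Zhang \cite{MSZ}
with a Nash--Moser scheme, and by Saut and Xu \cite{SX} and Saut, Wang and Xu
\cite{SWX} with symmetrizers adapted to each case, under the non-cavitation
condition $\inf(1+\ep\eta_0)>0$. Burtea \cite{Bu} lowered the regularity and
removed this condition. He estimates the dyadic blocks of the solution and of
its gradient in an energy containing the weight
$1+\ep\eta+\ep\|\eta\|_{L^\infty}$. Later work on subfamilies and relatives of
\eqref{abcd}, such as \cite{Em,TS}, also rests on energies that depend on the
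solution.

\subsection{The main result}

Our aim is a simpler proof of the theorem of \cite{Bu}, whose setting we keep.
The divergence free part $W$ of $u$ does not depend on time, so we write
\begin{equation}\label{helm}
u=V+W,\qquad \dv W=0,\qquad \curl V=0.
\end{equation}
Assume that $a,c\le0\le b,d$, and put $L_\theta=I-\ep|\theta|\Delta$ for
$\theta\in\{a,b,c,d\}$. The system for $U=(\eta,V)$ is then
\begin{equation}\label{S}
\left\{
\begin{array}{l}
L_b\partial_t\eta+\dv(L_aV+\ep\eta u)=0,\\[2pt]
L_d\partial_tV+\nabla\big(L_c\eta+\frac{\ep}{2}|u|^2\big)=0,
\end{array}
\right.
\qquad U|_{t=0}=U_0=(\eta_0,V_0).
\end{equation}
Let $\alpha,\beta,\gamma,\delta\in\{0,1\}$ be the signs of $|a|,b,|c|,d$
respectively. The hypothesis of \cite{Bu} is that $b+d>0$ and that the two cases
$a=d=0>c$ and $a=b=0>c$ are excluded. Equivalently,
\begin{equation}\label{H}
\beta+\delta\ge1,\qquad \alpha+\beta+\delta\ge1+\gamma .
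\end{equation}
The regularity indices are
\[
s_1=s+\beta+\gamma,\qquad s_2=s+\alpha+\delta,\qquad s_3=s+1+\alpha .
\]
On $X^s=B^{s_1}_{2,r}\times(B^{s_2}_{2,r})^n$ we use the norm
\begin{equation}\label{norm}
\begin{split}
\|U\|_s^2={}&\|\eta\|_{B^s_{2,r}}^2+\ep(b-c)\|\nabla\eta\|_{B^s_{2,r}}^2
-\ep^2bc\,\|\nabla^2\eta\|_{B^s_{2,r}}^2\\
&+\|V\|_{B^s_{2,r}}^2+\ep(d-a)\|\nabla V\|_{B^s_{2,r}}^2
-\ep^2ad\,\|\nabla^2V\|_{B^s_{2,r}}^2 .
\end{split}
\end{equation}
We first state the result for $r=2$, where $B^s_{2,2}=H^s$.

\begin{theorem}[Burtea]\label{T1}
Assume \eqref{H}, and let $n\ge1$, $s>\frac n2+1$ and $r=2$. There are a
constant $C_0$ and a positive function $F$, depending only on $a,b,c,d,n,s$,
with the following property. Let $0<\ep\le1$ and $R,H>0$, and suppose that
\[
\dv W=0,\quad\|W\|_{H^{s_3}}\le H,\qquad \curl V_0=0,\quad\|U_0\|_s\le R .
\]
Then \eqref{S} has a unique solution
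$U\in\mathcal C([0,T];H^{s_1}\times(H^{s_2})^n)$ for some $T>F(R,H)/\ep$, and
$\|U(t)\|_s\le C_0R$ on $[0,T]$.
\end{theorem}

This is a special case of Theorem \ref{T3} below, which covers every
$r\in[1,\infty]$ and the critical index $s=\frac n2+1$, $r=1$. These two
statements correspond to Theorems 1 and 3 of \cite{Bu}.

Here is the idea. Let $\cE$ be the quadratic energy conserved by the linear part
of \eqref{S}. The non-symmetric term contributes a quantity $2\ep\cI$ to
$d\cE/dt$. At a fixed time we only know that $\cI=O(\ep^{-1/2})$, but this is
enough to solve \eqref{S} over a time step independent of $\ep$. Over such a
step $\int\cI\,dt=O(1)$, because $\cI$ is a time derivative up to bounded terms.
The boundary terms thus cost $O(\ep)$ per step, which is just what we can afford
for $1/\ep$ steps. They are never added to the energy. Hence there is no
coercivity to check, no need to differentiate $\|\eta\|_{L^\infty}$ in time, and
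no role for the depth $1+\ep\eta$.

The second simplification is to make this computation only once, for the
linearized system. That system is solved by the difference of two solutions. It
is also solved, up to errors controlled by an elementary Leibniz rule, by the
high frequency part of one solution. This replaces the differentiated equations,
the dyadic commutator estimates, the compactness argument, the separate
stability estimate and the blow-up criterion of \cite{Bu}. The parameters enter
only through the inequalities \eqref{H}.

Several ingredients come from earlier work. The identity behind
$\int\cI\,dt=O(1)$, obtained by multiplying the velocity equation by $\eta$
times the velocity, is the one used in \cite[Section 2.1]{Bu}, following
\cite{BCG}, to build the modified energy. Friedrichs' scheme is also used in
\cite{Bu}. Integration by parts in time is a normal form argument \cite{Sh}, and
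the iteration of an almost conservation law is familiar from \cite{CKSTT}. The
emphasis on the linearized equation, and the use of weights in the spirit of
Tao's frequency envelopes, follow the approach surveyed in \cite{IT}. Lemma
\ref{Leib} is an easy relative of the Leibniz rules of \cite{KPV}.

Section \ref{S2} contains all the estimates. Section \ref{S3} constructs the
solution over one step, and Section \ref{S4} iterates. Section \ref{S5} collects
two remarks, and the Appendix proves the two facts on Besov norms that we need.

\subsection{Notations}

From now on we assume \eqref{H} and
\begin{equation}\label{sr}
s>\tfrac n2+1\ \text{ and }\ 1\le r\le\infty,\qquad\text{or}\qquad
s=\tfrac n2+1\ \text{ and }\ r=1 .
\end{equation}
Constants in $\lesssim$ and $\approx$ depend only on $a,b,c,d,n,s$ and on the
quantities shown as subscripts. They never depend on $\ep$. All unknowns are
real valued, and repeated indices are summed. We write $\|\cdot\|$ and
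$\langle\cdot,\cdot\rangle$ for the norm and the product of $L^2(\R^n)$, and we
set $|\varphi|_*=\|\hat\varphi\|_{L^1}$, so that
$\|\varphi\|_{L^\infty}\lesssim|\varphi|_*$.

A Fourier multiplier is identified with its symbol. We use the projection
$P_m=\mathbf 1_{\{|\xi|\le m\}}$ and
\[
\Lambda=1+|\xi|,\qquad J=1+\sqrt\ep\,|\xi|\le\Lambda .
\]
Thus $L_a\approx J^{2\alpha}$, $L_b\approx J^{2\beta}$, $L_c\approx J^{2\gamma}$
and $L_d\approx J^{2\delta}$. A symbol $\Gamma=\Lambda^iJ^k$ with $i,k\ge0$
satisfies $\Gamma(\xi+\zeta)\le\Gamma(\xi)\Gamma(\zeta)$, so Young's inequality
gives
\begin{equation}\label{prod}
\|\Gamma(\varphi\psi)\|\lesssim|\Gamma\varphi|_*\|\Gamma\psi\|,\qquad
|\Gamma(\varphi\psi)|_*\lesssim|\Gamma\varphi|_*|\Gamma\psi|_* .
\end{equation}
The energy space $E=H^{\beta+\gamma}\times(H^{\alpha+\delta})^n$ carries the norm
\[
\|(h,v)\|_E^2=\langle L_bL_ch,h\rangle+\langle L_aL_dv,v\rangle
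\approx\|J^{\beta+\gamma}h\|^2+\|J^{\alpha+\delta}v\|^2 .
\]
This is \eqref{norm} with $L^2$ in place of $B^s_{2,r}$. By \eqref{H}, the
integer $\kappa=1+\gamma-\beta$ satisfies
\begin{equation}\label{kappa}
\gamma\le\kappa\le\alpha+\delta,\qquad J^\kappa\le\Lambda J^\gamma .
\end{equation}
In particular $\|(h,v)\|_E$ controls $\|J^\gamma h\|$, $\|J^\alpha v\|$,
$\|J^\gamma v\|$ and $\|J^\kappa v\|$.

\begin{definition}\label{sol}
A solution of \eqref{S} on $[0,T]$ is a function $U\in\mathcal C([0,T];L^2)$
that is bounded in $X^s$ and satisfies \eqref{S} in the sense of distributions.
\end{definition}

By interpolation, a solution is continuous with values in $E$ and in $X^{s'}$
for every $s'<s$. Since $s>1$, $\Lambda U$ is bounded in $E$. The second
equation of \eqref{S} propagates the condition $\curl V_0=0$.

\section{Energy-type estimates}\label{S2}

\subsection{The linearized system}

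Given coefficients $(\eta,u)$ and sources $(f,g)$, consider the following system
for $Z=(h,v)$:
\begin{equation}\label{L}
\left\{
\begin{array}{l}
L_b\partial_th+\dv(L_av+\ep\eta v+\ep hu)=\ep f,\\[2pt]
L_d\partial_tv+\nabla(L_ch+\ep u\cdot v)=\ep g,
\end{array}
\right.
\qquad\curl v=0 .
\end{equation}
We set $\cE=\|Z\|_E^2$ and $\Phi=\|J^\gamma f\|^2+\|J^\alpha g\|^2$.

\begin{lemma}\label{lin}
Let $Z\in\mathcal C([0,\tau];E)$ solve \eqref{L}, with $\|\Lambda Z\|_E$ and
$\Phi$ bounded. Assume that, on $[0,\tau]$,
\begin{equation}\label{K}
|\Lambda J^\gamma\eta|_*+|\Lambda J^\alpha u|_*+|\Lambda J^\gamma u|_*\le K .
\end{equation}
\begin{enumerate}
\item[(i)] We have $\frac{d}{dt}\cE\lesssim_K\cE+\Phi$. If $Z=P_mZ$, then $f,g$
may be replaced by $P_mf,P_mg$ in $\Phi$.
\item[(ii)] If moreover $\tau\le1$ and $\|\partial_t\eta\|_{L^\infty}\le K$, then
\[
\cE(t)-\cE(0)\lesssim_K\ep\sup_{[0,\tau]}(\cE+\Phi),\qquad 0\le t\le\tau .
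\]
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $h,v$ are bounded in $H^1$, and $L_ch,L_av$ are bounded in $L^2$.
Test the two equations with $P_mL_ch$ and $P_mL_av$, and add. The terms
$\langle\dv L_av,P_mL_ch\rangle$ and $\langle\nabla L_ch,P_mL_av\rangle$ cancel.
Integrating in time and letting $m\to\infty$, we find that $\cE$ is Lipschitz
and that
\begin{equation}\label{id}
\tfrac12\tfrac{d}{dt}\cE=\ep\cI+\ep\cR ,
\end{equation}
where
\[
\cI=\langle\eta v,\nabla L_ch\rangle,\qquad
\cR=\langle f-\dv(hu),L_ch\rangle+\langle g-\nabla(u\cdot v),L_av\rangle .
\]

We first bound $\cR$. Write $\dv(hu)=u\cdot\nabla h+h\dv u$ and, since
$\curl v=0$,
\begin{equation}\label{curl}
\nabla(u\cdot v)=u\cdot\nabla v+v_i\nabla u_i .
\end{equation}
For $(z,\theta)=(h,c)$ and $(z,\theta)=(v,a)$, integration by parts gives
\[
\langle u\cdot\nabla z,L_\theta z\rangle
=-\frac12\int(\dv u)\big(|z|^2+\ep|\theta||\nabla z|^2\big)
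+\ep|\theta|\int\partial_iu_l\,\partial_lz\cdot\partial_iz ,
\]
which is $O(K\cE)$. The remaining part of $\cR$ is at most a constant times
\[
\|J^\gamma(f-h\dv u)\|\,\|J^\gamma h\|+\|J^\alpha(g-v_i\nabla u_i)\|\,\|J^\alpha v\| .
\]
By \eqref{prod} and \eqref{K}, we conclude that
\begin{equation}\label{R}
|\cR|\lesssim_K\cE+\Phi .
\end{equation}

\emph{Proof of (i).} Since $|\xi|\le\ep^{-1/2}J$ and
$1+2\gamma=\kappa+\beta+\gamma$, we obtain from \eqref{prod} and \eqref{kappa}
\[
|\cI|\lesssim\ep^{-1/2}\|J^\kappa(\eta v)\|\,\|J^{\beta+\gamma}h\|
\lesssim\ep^{-1/2}K\cE .
\]
Together with \eqref{id} and \eqref{R}, this proves the inequality. The sources
appear only in $\langle f,L_ch\rangle+\langle g,L_av\rangle$, which gives the
assertion on $P_m$.

\emph{Proof of (ii).} By \eqref{id} and \eqref{R}, it suffices to show that
$|\int_0^t\cI|\lesssim_K\sup(\cE+\Phi)$. The second equation of \eqref{L} gives
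\[
\cI=-\langle\eta v,L_d\partial_tv\rangle+\ep\langle\eta v,g-\nabla(u\cdot v)\rangle .
\]
Put $\rho=|v|^2+\ep d|\nabla v|^2$, so that $\int\rho\le\cE$. Integrating by
parts and using \eqref{curl}, we get
\begin{equation}\label{key}
\begin{split}
\cI+\frac12\frac{d}{dt}\int\eta\rho
={}&\frac12\int\rho\,\partial_t\eta+\frac\ep2\int|v|^2\dv(\eta u)
+\ep\langle\eta v,g-v_i\nabla u_i\rangle\\
&-\langle(\partial_i\eta)v,\ep d\,\partial_i\partial_tv\rangle .
\end{split}
\end{equation}
The computation is legitimate because $\partial_tv$ is bounded in $H^\delta$.
Indeed, $L_d\partial_tv$ is always bounded in $H^{-1}$, and if $\delta=0$ then
$\beta=1$ and $\nabla L_ch$ is bounded in $L^2$.

The first three terms on the right of \eqref{key} are $\lesssim_K\cE+\Phi$ by
H\"older's inequality. For the last one, write
\[
\ep d\,\nabla\partial_tv=-\ep d\,\nabla^2L_d^{-1}(L_ch+\ep u\cdot v)
+\ep^2d\,\nabla L_d^{-1}g .
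\]
The symbols of $\ep d\,\nabla^2L_d^{-1}$ and $\ep d\,\nabla L_d^{-1}$ are
bounded uniformly in $\ep$. Therefore
\[
\|J^{-\gamma}\ep d\,\nabla\partial_tv\|\lesssim\|J^\gamma h\|+K\|v\|+\|g\|,
\]
while $\|J^\gamma((\partial_i\eta)v)\|\lesssim K\|J^\gamma v\|$ by \eqref{prod}.
So the last term is $\lesssim_K\cE+\Phi$ as well. Finally
$|\int\eta\rho|\lesssim K\cE$, and we conclude by integrating \eqref{key} over
$[0,t]\subset[0,1]$.
\end{proof}

\subsection{A Leibniz rule for frequency weights}

Let $p$ be the least integer larger than $s$, and define the high-pass weights
\[
w_j=\min\{1,2^{-j}\Lambda\}^p,\qquad j\ge0 .
\]
They measure Besov norms, see Lemma \ref{Besov} in the Appendix.

\begin{lemma}\label{Leib}
Let $w=w_j$ and $Q(\varphi,\psi)=w(\varphi\psi)-\varphi\,w\psi-\psi\,w\varphi$.
For $k\in\{0,1\}$, and uniformly in $j$,
\[
\|J^k\nabla Q(\varphi,\psi)\|\lesssim
|\Lambda J^k\varphi|_*\|J^kw\psi\|+|\Lambda J^k\psi|_*\|J^kw\varphi\| .
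\]
\end{lemma}

\begin{proof}
If $|\xi'|\le|\xi''|$, Bernoulli's inequality gives
\[
1\ge\frac{w(\xi')}{w(\xi'')}\ge\Big(\frac{\Lambda(\xi')}{\Lambda(\xi'')}\Big)^p
\ge1-p\,\frac{|\xi''-\xi'|}{\Lambda(\xi'')} .
\]
Let $|\zeta|\le|\xi|$, and apply this to the two points $\xi$ and $\xi+\zeta$.
As $w(\xi+\zeta)\le2^pw(\xi)$, we obtain
$|\xi+\zeta|\,|w(\xi+\zeta)-w(\xi)|\le p2^p|\zeta|w(\xi)$. We also have
$|\xi+\zeta|w(\zeta)\le2|\xi|w(\zeta)$. Hence
\[
|\xi+\zeta|\,|w(\xi+\zeta)-w(\xi)-w(\zeta)|\lesssim|\zeta|w(\xi)+|\xi|w(\zeta),
\]
and by symmetry this holds for all $\xi,\zeta$. Multiply by
$J^k(\xi+\zeta)\le J^k(\xi)J^k(\zeta)$ and use Young's inequality
$L^1*L^2\subset L^2$.
\end{proof}

\subsection{Estimates over one time step}

Fix $R,H>0$ and a divergence free $W$ with $\|W\|_{B^{s_3}_{2,r}}\le H$. Define
\[
y_j(U)^2=\|w_jU\|_E^2+\frac{R^2}{H^2}\|w_j\Lambda^{1+\alpha}W\|^2,\qquad
Y(U)=\big\|\big(2^{js}y_j(U)\big)_{j\ge0}\big\|_{\ell^r} .
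\]
The second term of $y_j^2$ is constant in time and serves to absorb the sources
due to $W$. By Lemma \ref{Besov}, applied to $\Lambda^{1+\alpha}W$ and to each
term of \eqref{norm}, there is $C_1=C_1(a,b,c,d,n,s)$ such that
\begin{equation}\label{Y}
C_1^{-1}\|U\|_s\le Y(U)\le C_1(\|U\|_s+R).
\end{equation}
We set $M=8C_1R$.

Along with \eqref{S}, we consider its Friedrichs approximation, in which
$U=P_mU$ and
\begin{equation}\label{Sm}
\left\{
\begin{array}{ll}
L_b\partial_t\eta+\dv(L_aV+\ep\eta u)=\ep f^m,\quad&f^m=(I-P_m)\dv(\eta u),\\[2pt]
L_d\partial_tV+\nabla\big(L_c\eta+\frac\ep2|u|^2\big)=\ep g^m,\quad&
g^m=\frac12(I-P_m)\nabla|u|^2 .
\end{array}
\right.
\end{equation}

\begin{proposition}\label{step}
There is $\mu=\mu(R,H)\ge1$, independent of $\ep$, $j$ and $m$, with the
following property. Let $U$ solve \eqref{S} or \eqref{Sm} on
$[0,\tau]\subset[0,1/\mu]$, with $\curl V=0$ and $Y(U(t))\le M$. Then, for all
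$j\ge0$ and $t\in[0,\tau]$,
\begin{equation}\label{rough}
y_j(U(t))\le\tfrac53\,y_j(U(0)).
\end{equation}
If $U$ solves \eqref{S}, then also
\begin{equation}\label{fine}
y_j(U(t))\le e^{2\mu\ep}\,y_j(U(0)).
\end{equation}
\end{proposition}

\begin{proof}
We first check the assumptions on the coefficients. By Lemma \ref{Besov},
\begin{equation}\label{coef}
|\Lambda J^\gamma\eta|_*+|\Lambda J^{\alpha+\delta}V|_*+|\Lambda JW|_*
\lesssim\|U\|_s+H .
\end{equation}
Since $\gamma\le\alpha+\delta$, this gives \eqref{K} with $K=K(R,H)$. Next,
$\alpha\le\beta+\delta$ implies $L_a/L_b\lesssim J^{\alpha+\delta}$. So if $U$
solves \eqref{S}, its first equation and \eqref{prod} yield
\[
\|\partial_t\eta\|_{L^\infty}\lesssim
|\Lambda J^{\alpha+\delta}V|_*+|\Lambda\eta|_*|\Lambda u|_*\lesssim_{R,H}1 .
\]
We enlarge $K$ so that $\|\partial_t\eta\|_{L^\infty}\le K$.

Now apply $w=w_j$ to \eqref{S}. Since $\dv W=0$, the pair $(h,v)=wU$ solves
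\eqref{L} with
\[
f=-\nabla\eta\cdot wW-\partial_iQ(\eta,u_i),\qquad
g=-\nabla(u\cdot wW)-\tfrac12\nabla Q(u_i,u_i).
\]
By \eqref{prod} and Lemma \ref{Leib},
\[
\|J^\gamma f\|\lesssim K\big(\|J^\gamma wW\|+\|J^\gamma v\|+\|J^\gamma h\|\big),
\qquad
\|J^\alpha g\|\lesssim K\big(\|\Lambda J^\alpha wW\|+\|J^\alpha v\|\big).
\]
Writing $y(t)=y_j(U(t))$, we thus have $\cE+\Phi\lesssim_{R,H}y^2$, and
$y^2-\cE$ is constant. For \eqref{Sm} the sources contain the further terms
$wf^m$ and $wg^m$, which $P_m$ annihilates. Lemma \ref{lin} therefore provides
$\mu=\mu(R,H)\ge1$ such that
\[
\frac{d}{dt}y^2\le\mu y^2\qquad\text{and, for \eqref{S},}\qquad
y(t)^2\le y(0)^2+\mu\ep\sup_{[0,\tau]}y^2 .
\]
For $\tau\le1/\mu$, the first inequality gives $\sup y^2\le e\,y(0)^2$, hence
\eqref{rough}. The second then gives $y(t)^2\le(1+e\mu\ep)y(0)^2$, hence
\eqref{fine}.
\end{proof}

\section{Existence and uniqueness}\label{S3}

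We keep the notation $W,R,H,Y,M,\mu$ of the previous section.

\begin{theorem}\label{T2}
Let $U_0\in X^s$ with $\curl V_0=0$. On any interval $[0,T]$, system \eqref{S}
has at most one solution. If $Y(U_0)\le M/2$, it has a solution on $[0,1/\mu]$,
and there
\begin{equation}\label{growth}
Y(U(t))\le M,\qquad Y(U(t))\le e^{2\mu\ep}\,Y(U_0).
\end{equation}
When $r<\infty$, this solution is continuous with values in $X^s$.
\end{theorem}

\begin{proof}
\emph{Uniqueness.} The nonlinearity is quadratic. Hence the difference of two
solutions $U^1,U^2$ solves \eqref{L} with $f=g=0$ and with the coefficients
$\frac12(\eta^1+\eta^2)$ and $\frac12(u^1+u^2)$. These satisfy \eqref{K} by
\eqref{coef}. Lemma \ref{lin}(i) and Gronwall's lemma give $U^1=U^2$.

\emph{Approximate solutions.} System \eqref{Sm} is an ordinary differential
equation on the Hilbert space $\{U\in L^2:U=P_mU,\ \curl V=0\}$. Its vector
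field is a continuous polynomial of degree two, because $P_m\nabla$ is bounded
from $L^1$ to $L^2$. Let $U^m$ be its maximal solution with datum $P_mU_0$. The
function $Y(U^m(t))$ is continuous, controls $\|U^m(t)\|$, and is at most $M/2$
at $t=0$. As long as it stays below $M$ and $t\le1/\mu$, \eqref{rough} bounds it
by $\frac56M$. Therefore $U^m$ exists on $[0,1/\mu]$, and on this interval
\begin{equation}\label{env}
y_j(U^m(t))\le\tfrac53\,y_j(U_0),\qquad Y(U^m(t))\le M .
\end{equation}

\emph{Convergence.} In this step $\ep$ is fixed. Let $\sigma=s-\frac14$, so that
$\sigma>\max\{1,\frac n2\}$. By \eqref{env} and \eqref{kappa}, $\eta^m$ is
bounded in $H^{\sigma+\gamma}$, and $u^m=V^m+W$ is bounded in
$H^{\sigma+\gamma}$ and in $H^{\sigma+\alpha}$. These spaces are algebras, so
\[
\|J^\gamma f^m\|+\|J^\alpha g^m\|=O(m^{1-\sigma})
\]
uniformly in time. As in the uniqueness proof, $U^m-U^l$ solves \eqref{L}, now
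with the sources $f^m-f^l$ and $g^m-g^l$. Moreover $P_mU_0\to U_0$ in $E$. By
Lemma \ref{lin}(i), $(U^m)$ is a Cauchy sequence in $\mathcal C([0,1/\mu];E)$.
The quadratic terms converge in $L^1$, so the limit $U$ satisfies \eqref{S}.
Each $y_j$ is continuous on $E$, so $U$ inherits \eqref{env}. It is thus a
solution in the sense of Definition \ref{sol}. Multiplying \eqref{fine} by
$2^{js}$ and taking the $\ell^r$ norm completes the proof of \eqref{growth}.

\emph{Continuity.} For each $j$, the quantity $2^{js}\|w_j(U(t')-U(t))\|_E$ tends
to $0$ as $t'\to t$. By \eqref{env} it is at most $4\cdot2^{js}y_j(U_0)$, which
is a sequence in $\ell^r$. If $r<\infty$, dominated convergence and Lemma
\ref{Besov} give $\|U(t')-U(t)\|_s\to0$.
\end{proof}

\section{The proof of Theorem \ref{T1}}\label{S4}

Theorem \ref{T1} is the case $r=2$ of the following statement.

\begin{theorem}[Burtea]\label{T3}
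Let $n\ge1$, and assume \eqref{H} and \eqref{sr}. There are a constant $C_0$ and
a positive function $F$, depending only on $a,b,c,d,n,s$, with the following
property. Let $0<\ep\le1$ and $R,H>0$, and suppose that
\[
\dv W=0,\quad\|W\|_{B^{s_3}_{2,r}}\le H,\qquad\curl V_0=0,\quad\|U_0\|_s\le R .
\]
Then \eqref{S} has a unique solution on $[0,T]$ for some $T>F(R,H)/\ep$, and
\[
\sup_{0\le t\le T}\|U(t)\|_s\le C_0R .
\]
This solution belongs to $\mathcal C([0,T];X^s)$ if $r<\infty$, and to
$\mathcal C([0,T];X^{s'})$ for every $s'<s$ if $r=\infty$.
\end{theorem}

As in \cite{Bu}, the bound on the solution depends neither on $\ep$ nor on $W$.
The time regularity for $r=\infty$ is that of \cite[Theorem 2]{Bu}.

\begin{proof}
By \eqref{Y}, $Y(U_0)\le2C_1R=M/4$. Let $q$ be the integer part of
$\ln2/(2\mu\ep)$. We apply Theorem \ref{T2} successively at the times $k/\mu$,
for $k=0,\dots,q$. This is possible because, by \eqref{growth} and induction,
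\[
Y(U(k/\mu))\le e^{2k\mu\ep}\,\frac M4\le\frac M2,\qquad0\le k\le q .
\]
We obtain a solution on $[0,T]$, with
\[
T=\frac{q+1}{\mu}>\frac{\ln2}{2\mu^2\ep},\qquad
\|U(t)\|_s\le C_1M=8C_1^2R .
\]
Uniqueness and continuity follow from Theorem \ref{T2} and from the comment
after Definition \ref{sol}. We may thus take $F=\ln2/(2\mu(R,H)^2)$ and
$C_0=8C_1^2$.
\end{proof}

\section{Final remarks}\label{S5}

\subsection{Stability on the long time scale}

Let $U^1,U^2$ be two solutions given by Theorem \ref{T3}, with the same $W$, $R$
and $H$. Apply both parts of Lemma \ref{lin} to their difference, on consecutive
intervals of length at most one. This gives
\[
\|U^1(t)-U^2(t)\|_E\le e^{C\ep(1+t)}\|U^1(0)-U^2(0)\|_E,\qquad C=C(R,H).
\]
So the flow is Lipschitz for the norm of $E$ on $[0,F/\ep]$, uniformly in $\ep$.

\subsection{The excluded cases}

We claim nothing in the two cases left out by \eqref{H} when $b+d>0$. The
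following computation indicates why they differ from the others. Linearized at a
constant state $(\bar\eta,0)$, system \eqref{abcd} has the dispersion relation
\[
\omega^2=|\xi|^2\,\frac{L_c(L_a+\ep\bar\eta)}{L_bL_d} .
\]
In the two excluded cases, $\omega^2/|\xi|^2$ tends to
$|c|(1+\ep\bar\eta)/(b+d)$ as $|\xi|\to\infty$. The growth rates are then
unbounded if $1+\ep\bar\eta<0$, so a condition on the depth is to be expected.

\section{Appendix: Littlewood--Paley theory}

Let $(\Delta_k)_{k\ge-1}$ be the usual nonhomogeneous dyadic blocks, see
\cite[Chapter 2]{BCD}. Their symbols take values in $[0,1]$ and add up to $1$,
and $\Lambda\approx2^k$ on the support of $\Delta_k$. By definition,
$\|\varphi\|_{B^s_{2,r}}=\|(2^{ks}\|\Delta_k\varphi\|)_{k\ge-1}\|_{\ell^r}$.

\begin{lemma}\label{Besov}
Under \eqref{sr},
\[
|\Lambda\varphi|_*\lesssim\|\varphi\|_{B^s_{2,r}}
\approx\big\|\big(2^{js}\|w_j\varphi\|\big)_{j\ge0}\big\|_{\ell^r} .
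\]
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality gives
$|\Lambda\Delta_k\varphi|_*\lesssim2^{k(1+n/2)}\|\Delta_k\varphi\|$. Summing over
$k$ and using \eqref{sr} proves the first estimate.

Next, $w_0=1$, and $w_j\gtrsim1$ on the support of $\Delta_j$. Hence
$\|\Delta_{-1}\varphi\|\le\|w_0\varphi\|$ and
$\|\Delta_j\varphi\|\lesssim\|w_j\varphi\|$ for $j\ge0$. Conversely,
\[
2^{js}\|w_j\varphi\|\lesssim\sum_{k\ge-1}2^{(j-k)s}\min\{1,2^{-(j-k)p}\}\;
2^{ks}\|\Delta_k\varphi\| .
\]
Since $0<s<p$, the sequence $(2^{is}\min\{1,2^{-ip}\})_{i\in\mathbb Z}$ is
summable. Young's inequality $\ell^1*\ell^r\subset\ell^r$ ends the proof.
\end{proof}

\end{document}
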